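\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\UIP}{\textsf{UIP}}
\newcommand{\UP}{\textsf{UP}}
\newcommand{\GKR}{\textsf{GKR}}
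\newcommand{\Ptime}{\mathsf{Ptime}}
\newcommand{\Dist}{\textsf{Dist}}
\newcommand{\Final}{\textsf{Final}}
\newcommand{\Reduce}{\textsf{Reduce}}
\newcommand{\Attack}{\textsf{Attack}}

\title{Leaner Batching of Unambiguous Interactive Proofs,\\ and the Limit of the Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a language has a public-coin unambiguous interactive proof with $\ell$ rounds, $a$ bits per round, and a verdict circuit of depth $D$. We give an unambiguous proof for $k$ instances with total communication $\tO(\ell^2a+D)$ and $O(\ell\log k)+\tO(D)$ rounds. The prover's time is quasi-linear in $k$, and the unambiguity error is essentially that of a single instance. The best previous protocol (Berger, Goyal, Hong and Kalai, FOCS 2025) has communication $\tO(D\cdot(\ell^2a+\poly(\ell)))$ and $\tO(\ell D)$ rounds, and multiplies the error by $\log k$.

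We then ask whether these techniques can give a doubly efficient version of $\mathsf{IP}=\mathsf{PSPACE}$. They currently reach polynomial-space computations of time $T=n^{O(\log n)}$ (Chen, Hong, Kalai and Xi, 2026). We define a black-box model in which the transition function is accessed only through the guarantee of the \GKR{} protocol. In this model, communication $2^{\Omega(\sqrt{\log T})}$ is necessary, and $n^{O(\log n)}$ is exactly the range that can be reached.
\end{abstract}

\section{Introduction}

The theorem $\mathsf{IP}=\mathsf{PSPACE}$ \cite{LFKN,Sha} lets a polynomial-time verifier check any polynomial-space computation. Its prover, however, may need exponential time even when the computation is much shorter.

\paragraph{Doubly efficient interactive proofs.}
A proof for a time-$T$ computation is \emph{doubly efficient} if the honest prover runs in time $\poly(T)$ and the verifier in time polynomial in the input length $n$. Goldwasser, Kalai and Rothblum \cite{GKR} built such proofs for low-depth circuits. For polynomial space, Reingold, Rothblum and Rothblum \cite{RRR16} reached $T=n^{(\log n)^\delta}$ for a small $\delta>0$. Berger, Goyal, Hong and Kalai \cite{BGHK} reached $T=n^{O(\sqrt{\log n/\log\log n})}$, and Chen, Hong, Kalai and Xi \cite{CHKX} reached $T=n^{O(\log n)}$. Larger $T$ remains open.

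\paragraph{Batch verification.}
All three results on bounded space verify many statements for much less than the cost of verifying each one. For $\mathsf{NP}$ statements this would imply statistical witness indistinguishability \cite{BKPRV}, so general positive results assume some form of uniqueness. Statements with unique witnesses (the class \UP) can be batched with polylogarithmic overhead \cite{RRR18,RR20}. The interactive analogue is an \emph{unambiguous interactive proof} (\UIP), in which a prover that leaves the prescribed strategy is likely to be rejected, even on a true statement. Batching for \UIP s was introduced in \cite{RRR16}, and the best general result is the main theorem of \cite{BGHK}. The later work \cite{CHKX} treats deterministic computations directly and does not batch general \UIP s.

\subsection{Our Results}

Our first result improves the main theorem of \cite{BGHK}. Below, $S$ and $D$ are the size and depth of the base verifier's verdict circuit, $\Ptime$ is the time of the base prover, and $\tO$ hides factors polynomial in $\sigma$, $\log k$ and $\log S$.

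\begin{theorem}[Our Batch-\UIP, Informal]\label{thm:informal}
Let $\cL$ have an $\ell$-round public-coin \UIP{} with $a$ bits per round and unambiguity error $\eps\le 1/2$. For every $k$ and $\sigma$, the language $\cL^{\otimes k}$ has a public-coin \UIP{} with the parameters in the last column.
\begin{center}\small\upshape
\begin{tabular}{lll}
\toprule
 & \cite{BGHK} & This work\\
\midrule
Total communication & $\tO(D\cdot(\ell^2a+\poly(\ell)))$ & $\tO(\ell^2a+D)$\\
Rounds & $\tO(\ell D)$ & $\ell(\lceil\log k\rceil+1)+\tO(D)$\\
Prover time & $\tO(k\ell\,\Ptime+\poly(k,a,\ell,S))$ & $\tO(k\ell(\Ptime+S+\ell^2a))$\\
Unambiguity error & $2\log k\cdot(\eps+2^{-\sigma})$ & $\eps+2^{-\sigma}$\\
Soundness error & $2\log k\cdot(\eps+2^{-\sigma})$ & $2^{-\sigma}$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The term $\poly(\ell)$ that we remove is large: the instance reduction of \cite{BGHK} ends by sending up to about $\ell^{50}$ rows. The depth is now additive, so the verifier need not be shallow, and the base error need not be $O(1/\log k)$. Theorem~\ref{thm:batch} gives the leading term explicitly. For \UP{} with $a$-bit witnesses and constant error, the communication is $O(a\log k\log\log k)+\tO(D)$.

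\paragraph{The limit for doubly efficient proofs.}
The goal of this line of work is a doubly efficient proof for every $T$. We show that this goal is false in a black-box model, the \emph{checker model} of Section~\ref{sec:deip}. There the transition function is an oracle, which the verifier reaches only by calling an ideal version of the \GKR{} protocol. Everything else is unrestricted, including checksums, proofs of proximity and the verifier's running time.

\begin{theorem}[Informal]\label{thm:informal2}
Consider checker protocols for $T$ steps of a computation on $s$-bit states, in which the honest prover runs in time $\poly(T)$ and the verifier receives $C$ bits. If $s$ is at least a large enough multiple of $\log(TC)$, then $2^{\Omega(\log T/\log C)}$ calls are necessary, and hence $C\ge2^{\Omega(\sqrt{\log T})}$. Conversely, $C=2^{O(\sqrt{\log T})}\cdot\poly(s)$ suffices.
\end{theorem}

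The upper bound is the recursion of \cite{CHKX}, which we check can be run in the model. Chen et al.\ suggest their direct approach as a route beyond $n^{O(\log n)}$. Theorem~\ref{thm:informal2} shows that no rearrangement of their ingredients gets there, as long as \GKR{} is used as a black box.

\begin{remark}[What we do not prove]
Our communication still exceeds that of one execution by a factor of $\ell$, and we do not know whether $\tO(\ell a+D)$ is possible. We do not extend the range $T=n^{O(\log n)}$. Theorem~\ref{thm:informal2} is a statement about one model. It is neither a separation of complexity classes nor an algebrization barrier in the sense of \cite{AW}.
\end{remark}

\subsection{Additional Related Work}

Our instance reduction is an interactive proof of proximity \cite{RVW}, and follows the plan of folding with random pairings from \cite{RR20,BGHK}. Two recent works lie outside the scope of our lower bound. Rothblum \cite{Rot} obtains polylogarithmic dependence on $T$ from one-way functions, with computational soundness. Williams and Xi \cite{WX} obtain non-interactive proofs of length $T^{3/4+o(1)}$ by expressing a computation with quadratic constraints over the integers. This is the kind of structure that our model hides.

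\section{Technical Overview}

We keep the outline of \cite{BGHK}. The parties hold a list of executions of the base protocol, and a linear claim about the table $W$ of their prescribed transcripts. They turn a false claim into one that is far from $W$, use the distance to shorten the list, and repeat.

\subsection{Creating Distance}
As in \cite{RRR16,BGHK}, each execution is continued with fresh coins from each of its $\ell$ prefixes, and the prover sends checksums of its answers. In \cite{BGHK}, \GKR{} is then repeated about $\ell^2a$ times, to allow a union bound over all tables near $W$. This is why the depth multiplies their communication. But at most one table near $W$ matches the checksums, so one run of \GKR{} is enough. The same observation is used for deterministic computations in \cite{CHKX}.

To control the error, we take $m$ independent continuations of each prefix. A prover that is already defending a false claim must then win $m$ independent games. The error $\eps$ is paid only once, at the first deviation.

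\subsection{Instance Reduction}
We first compress each row to one field element. We then repeatedly pair up coordinates at random and fold each pair. In \cite{RR20,BGHK} the claims are evaluations of a multilinear extension, so each pairing needs a structured permutation and a further proof to move the claims across it. We allow arbitrary linear claims, and carry them through a fold by sending a $2\times2$ matrix, much as in inner-product arguments \cite{BCCGP}. Any pairing can then be used. Ours comes from a $d$-wise independent hash function, and folding continues down to $O(d\log K)$ coordinates, where $d$ is the distance and $K$ the number of rows.

\subsection{Doubly Efficient Interactive Proofs}
For a \emph{fixed} table, \GKR{} turns a false claim into a false claim. It promises nothing against a prover who can still choose among very many tables. Our cheating prover keeps such a choice open. It holds a fake computation with some incorrect steps, whose positions have secret digits in base $N=C^3$. Because the transcript is short, it can resample large parts of this computation without contradicting anything it has said. Each resampling gives up the lowest secret digit and makes all digits below it secret again. The digits therefore behave like a binary counter, and $L$ digits last for $2^{L-1}$ calls.

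\section{Preliminaries}

Logarithms are in base 2, and $\FF=\mathrm{GF}(2^f)$. A random index in $[n]$ is an $f$-bit number modulo $n$. Our fields are large enough that each index has probability at least $0.9/n$.

\subsection{Tables, Checksums and Claims}
A \emph{table} is a matrix over $\FF$, and a vector is a table with one column. The weight $\wt(E)$ is the number of nonzero rows of $E$. Fix a distance parameter $d$. For a table $W$ with $n\le|\FF|$ rows, its \emph{checksum} is $HW$, where $H$ is a fixed $6d\times n$ Vandermonde matrix on distinct points. Two tables with the same checksum that differ in at most $6d$ rows are equal.

A \emph{claim} is an equation $\alpha^\top W\beta=v$. A \emph{system} is a matrix equation $AW=\Sigma$, where the rows of $A$ include those of $H$. The (capped) \emph{distance} of $W$ from the system is
\[
\Delta(W)=\min\big(\{d\}\cup\{\wt(E):A(W+E)=\Sigma\}\big).
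\]
The system is \emph{far} from $W$ if $\Delta(W)=d$. To \emph{combine} $p$ linear equations with a random $\mu\in\FF$ is to add them with coefficients $\mu,\dots,\mu^p$. A fixed point that violates one of them violates the combination, except with probability $p/|\FF|$.

\subsection{Unambiguous Interactive Proofs}
\begin{definition}[\cite{RRR16,BGHK}]
In each of $\ell$ rounds the verifier sends at most $a$ random bits and the prover answers with $a$ bits. The prescribed answer is a function of the input $x$ and the coins so far. The protocol is an \emph{$\eps$-unambiguous} \UIP{} for $\cL$ if the following hold.
\begin{itemize}
\item \textbf{Prescribed completeness.} For all coins, the prescribed transcript is accepted if and only if $x\in\cL$.
\item \textbf{Unambiguity.} Fix any $x$ and any history whose last message is the prover's first non-prescribed message. Every prover is then accepted with probability at most $\eps$ over the remaining coins.
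\end{itemize}
\end{definition}
We say that a bound holds \emph{after a first deviation} if it holds conditioned on every such history. The prescribed prover may use auxiliary input, such as a witness, and takes time $\Ptime$ per transcript. The verdict is a layered Boolean circuit of size $S\ge |x|+\ell a$ and depth $D\geq 1$, which both parties have. (Layering a circuit multiplies its size by at most $D$.)

We use parallel repetition for public-coin games \cite[Appendix C]{Gol}. If no prover wins a game with probability above $\eps$, then no prover wins all of $m$ parallel copies, with independent coins, with probability above $\eps^m$.

\subsection{The \GKR{} Protocol}
We need the data-parallel form of \GKR{} \cite{GKR,Tha}, together with its unambiguity \cite{JKKZ}.

\begin{lemma}\label{lem:gkr}
Let $\Gamma$ be a layered arithmetic circuit over $\FF$ of fan-in two, size $S$ and depth $D$. Let $y_1,\dots,y_K$ be public vectors. There is a public-coin protocol in which the verifier, without access to the $K$-row table $W$, rejects or outputs a claim about $W$. For every fixed $W$:
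\begin{enumerate}
\item If $\Gamma(y_i,W_i)=1$ for all $i$ and the prover is the prescribed one, the output is a true claim.
\item If $\Gamma(y_i,W_i)\ne1$ for some $i$, or after a first deviation, a true claim is output with probability $O(D\log(KS))/|\FF|$.
\end{enumerate}
The protocol has $O(D\log(KS))$ rounds of $O(1)$ field elements. Up to logarithmic factors, the prover uses $KS$ field operations and the verifier uses $S+K+\sum_i|y_i|$.
\end{lemma}
\begin{proof}
Repeat a row so that $K=2^\nu$. Put a constant gate in each layer, so that each gate is a quadratic form in the previous layer. Let $V_i(x,g)$ be the value of gate $g$ of layer $i$ on row $x\in\bin^\nu$, extended multilinearly, and let $\mathrm{eq}$ be the multilinear extension of equality.

The parties maintain an assertion $\sum_g\beta_gV_i(z,g)=v$. Initially it says that the output gate has value $1$ at a random $z\in\FF^\nu$. If some row is rejected, this is false except with probability $\nu/|\FF|$. The left side equals
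\[
\sum_{x,g_1,g_2}\mathrm{eq}(z,x)\,M(g_1,g_2)\,V_{i-1}(x,g_1)\,V_{i-1}(x,g_2)
\]
for a sparse matrix $M$ determined by $\beta$ and the wiring, also extended multilinearly. The parties run the sum-check protocol \cite{LFKN} on this polynomial, whose individual degrees are at most $3$. At the final point $(z',r_1,r_2)$ the prover sends $V_{i-1}(z',r_1)$ and $V_{i-1}(z',r_2)$. The verifier checks the product and combines the two values into an assertion about layer $i-1$. At the input layer it subtracts the public inputs, which leaves a claim about $W$.

Each message has exactly one correct value. A false assertion forces an incorrect message or rejection. An incorrect message makes the next assertion false, except with probability $3/|\FF|$. A union bound gives the second item. For the prover's time, bind the variables $x$ first and keep tables of the partially bound $V_{i-1}$.
\end{proof}

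\section{Our Batch-\UIP}

Let $\cL^{\otimes k}$ be the set of $k$-tuples of strings of equal length $n$ that all lie in $\cL$. The parameter $\rho$ below trades communication for rounds. Theorem~\ref{thm:informal} is the case $\rho=2$.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:batch}
Let $\cL$ have an $\eps$-unambiguous \UIP{} with parameters $\ell,a,\Ptime,S,D$, where $\eps\le1/2$. Let $\sigma\ge1$ and $2\le\rho\le k$ be integers. Put
\[
I=\lceil\log_\rho k\rceil,\qquad \lambda=\sigma+\lceil\log(I+1)\rceil+2,
\]
and let $m\le\lambda$ be the least positive integer with $\eps^m\le2^{-\lambda}$. Then $\cL^{\otimes k}$ has a public-coin \UIP{} with the following properties.
\begin{itemize}
\item The unambiguity error is $\eps+2^{-\sigma}$, and the soundness error is $2^{-\sigma}$.
\item The number of rounds is $(I+1)\ell+\tO(D)$.
\item The total communication is $O(\lambda m\rho I\cdot\ell^2a)+\tO(\rho\ell^2+D)$.
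\item The prover runs in time $\tO(k\ell(\Ptime+S+\rho\ell^2a))$.
\item The verifier runs in time $\tO(\rho\ell S+k\ell(n+\rho\ell a))$.
\end{itemize}
\end{theorem}

\subsection{Our Ingredients}

Pad the base answers with zeros, which the verdict checks, so that $f$ divides $a$. The answers in a transcript then form a row of $\ell a/f$ field elements, in $\ell$ \emph{blocks}.

Let $\cS$ be a list of pairs $(i,q)$, where $i\in[k]$ and $q$ is a full sequence of base coins. Its \emph{prescribed table} $W^\cS$ has one row for each pair, containing the prescribed answers on input $x_i$ and coins $q$. A \emph{state} is a list $\cS$ together with a claim about $W^\cS$. The state is \emph{good} if the claim is true and every listed instance is in $\cL$. Otherwise it is \emph{bad}.

\begin{lemma}[Distance Generation]\label{lem:dist}
Given a state with $K$ pairs, the protocol \Dist{} rejects, or outputs a list $\cS'$ of $K'=K\ell m$ pairs on the same instances and a system with $6d+\ell+2$ rows. Let $\eta=O(K'+(D+f+\log S)\log(K'Sf))/|\FF|$.
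\begin{enumerate}
\item From a good state, the prescribed prover yields a system that is true on $W^{\cS'}$.
\item From a bad state, except with probability $\eps^m+\eta$, the verifier rejects or the system is far from $W^{\cS'}$.
\item From a good state, after a first deviation, the same holds except with probability $\eps+\eta$.
\end{enumerate}
For $d\ge\ell m$, \Dist{} has $\ell+\tO(D)$ rounds and sends $O(d\ell a)+\tO(D)$ bits. The prover's time is $\tO(K'(\Ptime+S+d\ell a))$, and the verifier's is $\tO(S+K'(n+\ell a)+d\ell a)$.

If $K'\le d$, a variant \Final{} reaches a verdict. In the three cases it accepts with probability $1$, at most $\eps^m$, and at most $\eps$. It has $\ell$ rounds, sends $O(d\ell a)$ bits, and has verifier time $\tO(dS)$.
\end{lemma}

\begin{lemma}[Instance Reduction]\label{lem:reduce}
Let $K>d\ge3\lambda$. Given a system with $p$ rows on $K\times c$ tables, the protocol \Reduce{} rejects, or outputs a set $Q$ of at most $9\lambda K/d$ rows and a claim about the restriction $W[Q]$. The verifier has no access to $W$. For every fixed $W$:
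\begin{enumerate}
\item If the system is true on $W$, the prescribed prover yields a true claim.
\item If the system is far from $W$, or if it is true and the prover makes a first deviation, then a true claim is output with probability at most $2\cdot2^{-\lambda}+O((p+K)\log K)/|\FF|$.
\end{enumerate}
\Reduce{} has $O(\log K)$ rounds and sends $O(c+d\log K)$ field elements. Up to logarithmic factors, each party uses $p(K+c)$ field operations, and the prover uses $Kc$ more.
\end{lemma}

We prove Lemma~\ref{lem:dist} in Section~\ref{sec:dist} and Lemma~\ref{lem:reduce} in Section~\ref{sec:reduce}.

\subsection{Our Construction}
\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Set $d=9\lambda\rho\ell m$. Take $f$ to be a large constant multiple of $\lambda+\log(kS)$, so that the two error terms involving $|\FF|$ in the lemmas sum to at most $2^{-\lambda}$.

\begin{protocol}[The batch protocol]\leavevmode
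\begin{enumerate}
\item The prover sends a bit saying whether all instances are in $\cL$. It learns this by running the base protocol on each. If the bit is $0$, the verifier rejects.
\item The initial state is the list $((i,\mathbf 0))_{i\in[k]}$ with the claim $0=0$.
\item While the list has length $K$ with $K\ell m>d$, run \Dist{} and then \Reduce. The new state is the sublist of $\cS'$ indexed by $Q$, with the claim output by \Reduce.
\item Run \Final{} and output its verdict.
\end{enumerate}
\end{protocol}
An iteration leaves at most $9\lambda K\ell m/d=K/\rho$ pairs, so there are at most $I$ iterations. Executions that are shorter than the maximum are padded with fixed messages, which the verifier checks.

\paragraph{Prescribed completeness.}
On a false statement the prescribed bit is $0$. On a true statement the prescribed prover keeps the state good for all coins, so \Final{} accepts.

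\paragraph{Soundness.}
On a false statement, a prover that sends $1$ starts in a bad state. From a bad state, an iteration ends in rejection or in a bad state, except with probability $\eps^m+3\cdot2^{-\lambda}\le4\cdot2^{-\lambda}$. \Final{} accepts a bad state with probability at most $2^{-\lambda}$. The total is at most $4(I+1)2^{-\lambda}\le2^{-\sigma}$.

\paragraph{Unambiguity.}
A wrong first bit is either rejected or covered by soundness. Any later first deviation is made in an iteration that began in a good state, or in \Final. In \Final{} it is accepted with probability at most $\eps$. An iteration containing it ends in rejection or in a bad state, except with probability $\eps+3\cdot2^{-\lambda}$. The soundness analysis applies from then on, and the total is at most $\eps+2^{-\sigma}$.

\paragraph{Complexities.}
Sum the costs in the lemmas over the iterations, using $K'\le k\ell m$, $p=O(d)$ and $c=\ell a/f$. The padding adds at most $f$ to $a$, which accounts for the term $\tO(\rho\ell^2)$.
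\end{proof}

\subsection{Proof of Lemma~\ref{lem:dist}: Generating Distance}\label{sec:dist}

Let the given list be $((i_u,q_u))_{u\in[K]}$, with claim $\alpha^\top W^\cS\beta=v$. The verifier will draw $m$ fresh coin sequences $q^{(1)},\dots,q^{(m)}$. The list $\cS'$ is indexed by $(u,j,h)\in[K]\times[\ell]\times[m]$. Its entry $(u,j,h)$ has instance $i_u$, and uses $q_u$ in rounds $1,\dots,j$ and $q^{(h)}$ afterwards. We call the rows $(u,\ell,1)$ \emph{original}, since they form a copy of $W^\cS$.

Write $W=W^{\cS'}$, and let $W_r$ be its $r$th block of columns. This block depends only on the coins of rounds $1,\dots,r$. A table is \emph{consistent} if, in each block $r$, row $(u,j,h)$ equals row $(u,\ell,1)$ whenever $j\ge r$. The table $W$ is consistent.

Let $\Gamma$ unpack a row into bits and evaluate the base verdict on them, with the row's instance and coins as public inputs. Each bit of an element $w$ is a fixed linear combination of $w,w^2,\dots,w^{2^{f-1}}$. So $\Gamma$ has size $\tO(S)$ and depth $D+O(f+\log S)$.

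\begin{protocol}[\Dist]\leavevmode
\begin{enumerate}
\item For $r=1,\dots,\ell$, the verifier sends $q_r^{(1)},\dots,q_r^{(m)}$, and the prover sends $HW_r$.
\item The verifier sends a random $\mu$. For each $r$, combine the consistency equations of block $r$ into one equation $\alpha_r^\top W_r=0$. Let $\alpha_0$ equal $\alpha$ on the original rows and $0$ elsewhere.
\item Run Lemma~\ref{lem:gkr} with $\Gamma$, obtaining a claim $\alpha_{\ell+1}^\top W\beta'=v'$.
\item The prover sends $z_t=\alpha_t^\top W$ for $t=0,\dots,\ell+1$. The verifier checks that $z_0\beta=v$, that $z_{\ell+1}\beta'=v'$, and that block $r$ of $z_r$ is zero for each $r\in[\ell]$.
\end{enumerate}
The output system consists of the checksums and the equations $\alpha_t^\top W=z_t$.
\end{protocol}

The first item of the lemma and the costs follow by inspection. For the other items, call a table $W^*$ \emph{admissible} if all of the following hold: it differs from $W$ in at most $d$ rows; it has the checksums sent in Step 1; it is consistent; its original rows satisfy the given claim; and the base verifier accepts each of its rows.

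\begin{claim}\label{clm:adm}
From a bad state, an admissible table exists with probability at most $\eps^m$. From a good state, after a first deviation in Step 1, one exists with probability at most $\eps$.
\end{claim}
\begin{proof}
Let $B_r$ be the unique block within $d$ rows of $W_r$ that has the $r$th checksum, or zero if there is none. It is determined by the end of round $r$. An admissible table must have blocks $B_1,\dots,B_\ell$.

Suppose the state is bad. The original rows of an admissible table are accepted and satisfy the claim, so they cannot equal $W^\cS$. Let $r$ be the first round in which $B_r$ differs from $W_r$ on an original row, and let $(u,\ell,1)$ be the first such row. Both are determined by the history through round $r$, and we condition on that history. By consistency, the $m$ rows $(u,r,h)$ of an admissible table agree with row $(u,\ell,1)$ through round $r$. So they all extend one base history, whose first deviation is in round $r$. Their later coins are fresh and independent, and each later answer is fixed before the next coins are drawn. By unambiguity and parallel repetition, all $m$ rows are accepted with probability at most $\eps^m$.

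Now suppose the first deviation is the $r$th checksum. Then $B_{r'}=W_{r'}$ for $r'<r$. If an admissible table is still possible, then $B_r$ is consistent and differs from $W_r$ in some row $(u,j,h)$. We may take $j\le r$, since otherwise row $(u,r,h)$ differs too. This row first deviates in round $r$, and its later coins are fresh. It is accepted with probability at most $\eps$.
\end{proof}

After Step 1, at most one table $W^*$ within $d$ rows of $W$ has the checksums that were sent. If there is none, the output system is far. Suppose $W^*$ exists but is not admissible. Then, except with probability $\eta$, the verifier rejects or $W^*$ violates one of the three kinds of equation checked in Step 4. This follows from the choice of $\mu$ if $W^*$ is inconsistent, from Lemma~\ref{lem:gkr} if it has a rejected row, and directly if it violates the given claim. So if Step 4 passes, then $z_t\ne\alpha_t^\top W^*$ for some $t$, and the system is far.

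It remains to consider a first deviation in Step 3 or 4. In that case $W^*=W$. A deviation in Step 3 leads to rejection or a false claim, except with probability $\eta$, and a false claim forces a wrong $z_{\ell+1}$. Any wrong $z_t$ makes the system far. With Claim~\ref{clm:adm}, this proves the second and third items.

In \Final, the prover sends the blocks $W_r$ themselves in Step 1, and the verifier checks admissibility directly. Claim~\ref{clm:adm} applies with $B_r$ equal to the block that was sent. \qed

\section{Doubly Efficient Interactive Proofs}\label{sec:deip}

\subsection{The Checker Model}
In the \emph{iteration problem}, the input is an oracle $F=(F_0,\dots,F_{T-1})$ with $F_i:\bin^s\to\bin^s$. It is a yes-instance if $F_{T-1}\circ\dots\circ F_0(0^s)=0^s$. This can be decided with $T$ queries in space $O(s+\log T)$.

\begin{definition}
A \emph{query list} is a set of at most $q$ pairs $(i,y)$ with $0\le i<T$ and $y\in\bin^s$. In a \emph{$(C,q)$-checker protocol}, the prover knows $F$ and the verifier has no access to it. They exchange ordinary messages and make \emph{calls}. A call has three steps.
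\begin{enumerate}
\item Each query list is declared \emph{lucky} independently with probability $2^{-C}$. The prover sees which lists are lucky.
\item The prover gives a list $X$ to a trusted checker, which records the values $F_i(y)$ for $(i,y)\in X$. If $X$ is lucky, the prover may overwrite these values.
\item The verifier announces any function $g$, and both parties learn its value on $X$ and the recorded values.
\end{enumerate}
The verifier specifies the length of each prover message and of each value of $g$. It receives at most $C$ bits in total, and at least one bit per call. The honest prover ignores luck and never overwrites. Yes-instances must be accepted with probability at least $2/3$, and no-instances with probability at most $1/3$. There are no computational restrictions.
\end{definition}

A call provides the guarantee of \GKR{} for one layer of $F$-gates. Let $g$ test a claim about the values and return a random hash of $X$. For each fixed $X$, a false claim about $F(X)$ then becomes a false claim about $X$, unless $X$ is lucky or the hash collides. A circuit with several layers of $F$-gates takes one call per layer. A direct query by the verifier is a call in which $g$ reads the whole list and its values. A prover that runs in time $\poly(T)$ has $q=\poly(T)$.

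\begin{theorem}[Formal version of the lower bound]\label{thm:lb}
Let $C\ge100$, $s\ge12\log(qTC)$ and $L=\lfloor\log T/(3\log C)\rfloor\ge1$. Every $(C,q)$-checker protocol for the iteration problem makes more than $2^{L-1}$ calls in some execution.
\end{theorem}

There are at most $C$ calls, so $\log T\le3\log C\cdot(\log C+2)$. In particular, take $s=n$ and $T=2^{o(n)}$, with $q=\poly(T)$. Then $C=\poly(n)$ is possible only if $T=n^{O(\log n)}$.

\subsection{Proof of Theorem~\ref{thm:lb}}
Suppose there are always at most $2^{L-1}$ calls. Put $N=C^3$ and $\Lambda=TC^4$, so that $N^L\le T$.

A \emph{path} is a sequence $w=(w_0,\dots,w_T)$ of states with $w_0=w_T=0^s$. Let $\cW$ be the set of paths. Edge $i$ of a path joins $w_i$ to $w_{i+1}$. The yes-instance $F^w$ follows the edges of $w$ and maps every other state to $1^s$.

Fix the honest prover's coins so that it is accepted with probability at least $2/3$ on $F^w$ for uniform $w$. The \emph{view} consists of the verifier's coins and everything it has received. A path is \emph{compatible} with the view if the honest prover on $F^w$ would have produced that view.

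We use the density-restoring partition of \cite{GLMWZ,GPW}.

\begin{lemma}\label{lem:partition}
Let $\mathcal X\subseteq\cW$, and fix disjoint sets of coordinates in $\{1,\dots,T-1\}$, called \emph{pieces}. Then $\mathcal X$ can be partitioned into \emph{cells}, in each of which every piece is labelled \emph{fixed} or \emph{free}, so that:
\begin{enumerate}
\item All paths in a cell agree outside its free pieces.
\item For a uniform path in a cell, any assignment to $j$ free pieces has at most $2^j$ times its probability under the uniform distribution.
\item The cells with at least $t$ fixed pieces contain at most $2^{-t}|\cW|$ paths in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat each assignment to the coordinates outside the pieces separately. While the remaining set $\mathcal Y$ is nonempty, choose a maximal set $J$ of pieces on which some assignment has, in $\mathcal Y$, at least $2^{|J|}$ times its uniform probability. (The empty set qualifies.) Remove the paths with this assignment as a cell, with $J$ fixed. Maximality gives the second item. If $|J|\ge t$, then $\mathcal Y$ has density at most $2^{-t}$, and it contains this cell and all later ones. This gives the third item.
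\end{proof}

\paragraph{The no-instance.}
Choose a uniform path $w^0$, a uniform offset $\theta_0\in\{0,\dots,N^L-1\}$, and $C\Lambda$ independent uniform \emph{spare} paths. The states of these paths are \emph{planted}. Let $F$ follow all edges of $w^0$ except edge $\theta_0$, and edges $1,\dots,T-2$ of each spare path. It maps everything else to $1^s$.

Except with probability $T(C\Lambda+2)^22^{-s}$, the planted states at each time $1,\dots,T-1$ are distinct and differ from $1^s$. In that case $F$ is well defined. It is a no-instance, because its computation reaches $1^s$ at edge $\theta_0$ and stays there.

\paragraph{The cheating prover.}
The prover holds a path $w$, initially $w^0$, and imitates the honest prover on $F^w$. It sometimes replaces $w$ by another compatible path. Edge $i$ is a \emph{defect} if $F_i(w_i)\ne w_{i+1}$.

It runs $\Attack(L,\{0\},\theta_0)$, defined below, and stops when the protocol ends. In $\Attack(j,A,\theta)$, the set $A$ consists of multiples of $N^j$, and $0\le\theta<N^j$. The procedure handles $2^{j-1}$ calls, and aims at this guarantee:
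\begin{equation}\label{eq:inv}
\begin{gathered}
\text{if all defects lie in }\{b+\theta:b\in A\}\text{ at the start,}\\
\text{then all defects lie in }\textstyle\bigcup_{b\in A}[b,b+N^j)\text{ at the end.}
\end{gathered}
\end{equation}

\medskip\noindent\emph{The case $j=1$.}
Imitate the honest prover up to the next call, and let $X(w)$ be the list it would submit. Call a time $i$ \emph{inner} if $b<i<b+N$ for some $b\in A$. Let $Z(w)$ be the set of inner times $i$ with $(i,w_i)\in X(w)$.

If $|Z(w)|\le4C$, submit $X(w)$. Otherwise \emph{scramble}, as follows. Apply Lemma~\ref{lem:partition} to the compatible paths with $|Z|>4C$, taking the single inner times as pieces. Replace $w$ by a uniform path in its cell among those whose list is lucky. Submit that list, and overwrite the values with those of the new $F^w$.

\medskip\noindent\emph{The case $j>1$.}
Put $M=N^{j-1}$ and write $\theta=uM+\theta'$ with $0\le\theta'<M$. We call $u$ the \emph{digit} of this invocation. When $j=1$, the digit is $\theta$ itself.
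\begin{enumerate}
\item Run $\Attack(j-1,\{b+uM:b\in A\},\theta')$.
\item \emph{Refresh.} Draw a fresh uniform $\theta''\in\{0,\dots,M-1\}$. The \emph{cuts} are the edges $b+tM+\theta''$, for $b\in A$ and $0\le t<N$. For $t\le N-2$, the piece $(b,t)$ consists of the $M$ times between cuts $t$ and $t+1$.

Apply Lemma~\ref{lem:partition} to the compatible paths with these pieces. Let $p$ be the density, relative to uniform, of the free pieces of a uniform path in the cell of $w$. Take $\Lambda$ unused spare paths. For a map $J$ from the free pieces to these spare paths, let $x_J$ fill each free piece from its assigned path. Choose $J$ with probability proportional to $p(x_J)$, and overwrite the free pieces of $w$ with $x_J$.
\item Run $\Attack(j-1,\{b+tM:b\in A,\ 0\le t<N\},\theta'')$.
\end{enumerate}
The prover gives up if it has nothing to choose from. There are at most $C$ scrambles and $C$ refreshes.

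\paragraph{When the attack works.}
Consider the following failure events.
\begin{itemize}
\item[(F1)] A scramble or refresh meets a cell with at least $2C$ fixed pieces. For the analysis, such a step leaves $w$ unchanged.
\item[(F2)] In a call with $|Z|\le4C$, either $\theta=0$ or some $i\in Z$ has $i\equiv\theta\pmod N$.
\item[(F3)] In a refresh, either $u\in\{0,N-1\}$ or some piece $(b,u-1)$ or $(b,u)$ is fixed.
\item[(F4)] A submitted list contains a pair $(i,y)$ where $y\ne w_i$ is planted at time $i$.
\end{itemize}
If none of these occurs, then \eqref{eq:inv} holds by induction on $j$. A scramble changes only inner states, which gives the case $j=1$. For $j>1$, after Step 1 the defects lie in the intervals $[b+uM,b+(u+1)M)$. Each edge there is a cut or lies inside piece $(b,u-1)$ or $(b,u)$. Both pieces are free, so they are replaced by parts of spare paths, which $F$ follows. After the refresh, all defects are therefore cuts, as Step 3 requires.

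Moreover, every call returns what it would on $F^w$. This is clear after a scramble. In the other calls, the absence of (F2) means that the list contains no defect, and the absence of (F4) means that $F$ and $F^w$ agree on its remaining entries.

We may therefore analyse an experiment in which each call simply returns its value on $F^w$, and bound the failure events there. In this experiment a spare path has no influence before the refresh that uses it.

\paragraph{An ideal experiment.}
In the ideal experiment, each scramble or refresh first picks the new $w$ uniformly in the cell. A scramble then draws the lucky lists conditioned on $X(w)$ being lucky. A refresh then picks $J$ uniformly, sets $x_J$ to the new free pieces, and fills the rest of its spare paths uniformly. The second-moment argument for refreshes below is of the kind used for spread families \cite{ALWZ}.

\begin{claim}
The two experiments have statistical distance at most $C(C^{-2}+2^{-C/2})$.
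\end{claim}
\begin{proof}
We compare one step, given the same past. Let $R$ be the density of the ideal distribution of the spare paths, or of the lucky lists, relative to the real one. Given these objects, both experiments choose the new path in the same way. So the distance is at most $\frac12\EE|R-1|\le\frac12\sqrt{\mathrm{Var}\,R}$, where $\EE R=1$.

In a refresh, $R=\EE_J\,p(x_J)$. Suppose $J$ and $J'$ agree on exactly $j$ pieces. Then $\EE[p(x_J)p(x_{J'})]$ is the second moment of the marginal density on those pieces, which is at most $2^j$ by Lemma~\ref{lem:partition}. Hence $\EE R^2\le(1+1/\Lambda)^T\le1+2C^{-4}$.

In a scramble, let $\pi(X)$ be the probability that a uniform path in the cell has list $X$. Such a path has $(i,w_i)\in X$ for at least $2C$ free times $i$. A union bound over $2C$ entries of $X$ gives $\pi(X)\le(2q2^{-s})^{2C}\le2^{-2C}$. Since $R=2^C\sum_{X\text{ lucky}}\pi(X)$, we get $\mathrm{Var}\,R\le2^C\sum_X\pi(X)^2\le2^{-C}$.
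\end{proof}

\paragraph{Failure probabilities in the ideal experiment.}
Fix all the offsets. Resampling uniformly within a cell of a partition preserves the uniform distribution on compatible paths. So at each step, the pair (view, $w$) is distributed as in an honest execution on $F^w$ for uniform $w$. This has two consequences: the verifier accepts with probability at least $2/3$, and at each step the pair (view, $w$) is \emph{independent of the offsets}.

For (F1), fix the offsets and the verifier's coins. At a given step there are at most $2^C$ views, and they partition $\cW$. By the third item of Lemma~\ref{lem:partition}, the probability of (F1) at this step is at most $2^C2^{-2C}=2^{-C}$.

For (F2) and (F3), note that $A$ depends only on the digits of enclosing invocations. The set $Z$, or the set of fixed pieces, is determined by the view, $w$, $A$ and $\theta''$. It is therefore independent of the current digit, which is uniform among $N$ values. So (F2) has probability at most $(4C+1)/N$ per call. Outside (F1), event (F3) has probability at most $(4C+2)/N$ per refresh.

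For (F4), fix a call. A planted state that differs from $w_i$ is of one of three kinds.
\begin{itemize}
\item It belongs to a spare path of an earlier refresh and was not selected. Then it is uniform and independent of the list.
\item It belongs to a spare path that has not been used yet. Given the past, it takes each value with probability at most $2\cdot2^{-s}$, by the second item of Lemma~\ref{lem:partition}.
\item It was removed from a free piece of $w$ at an earlier step. Given the offsets and the view and cell at that step, the old path is uniform in the cell and independent of all later paths and views. So again each value has probability at most $2\cdot2^{-s}$.
\end{itemize}
There are $C\Lambda$ spare paths, at most $2C$ steps and at most $C$ calls. So (F4) has probability at most $C(C\Lambda+2C)\cdot2q2^{-s}$.

For $C\ge100$ and $s\ge12\log(qTC)$, these bounds, the statistical distance and the probability of colliding planted states sum to less than $1/5$. Thus with probability more than $2/3-1/5>1/3$, the oracle $F$ is a no-instance and the verifier accepts. Fixing the best $F$ contradicts soundness. \qed

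\subsection{A Matching Protocol}
The following is the recursion of \cite{CHKX}, written in our model. We include it to show that the model is strong enough for the best known protocol.

\begin{proposition}
For $T=\rho^L$, the iteration problem has a $(C,T)$-checker protocol with at most $4^L$ calls and $C=4^L\cdot\poly(\rho,s,\log T)$.
\end{proposition}
Taking $\log\rho$ and $L$ near $\sqrt{\log T}$ gives the upper bound in Theorem~\ref{thm:informal2}.

\begin{proof}
Take $\lambda=2L+8$, $d=9\lambda\rho$, and $f$ a large multiple of $\lambda+\log(Ts)$. View states as vectors in $\FF^s$, and extend $F$ by zero to non-Boolean vectors.

Let $Q$ be a set of multiples of $\rho^j$, and let $X$ assign a state to each time in $Q$. For $j\ge1$, let $W(X)$ have one row for each time in $Q$, listing the states reached after $\rho^{j-1},2\rho^{j-1},\dots,\rho^j$ steps. For $j=0$, let $W(X)=F(X)$. We construct a protocol $\Pi(Q,j)$ that turns a linear equation on $W(X)$ into one on $X$. It preserves truth for the honest prover. For each fixed $X$, with high probability it rejects or preserves falsity.

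For $j=0$, make one call. The function $g$ checks that the list has one entry for each time in $Q$, tests the equation, and returns a random linear function of the list's states. For $j\ge1$, write $W=W(X)$ and proceed as follows.
\begin{enumerate}
\item The prover sends $HW$, or $W$ itself if $|Q|\le d$. It then sends the value on $W$ of a random linear function chosen by the verifier.
\item The entries of $W$ are the end states of $\rho|Q|$ computations of length $\rho^{j-1}$, whose start states lie in $X$ and $W$. Apply $\Pi(\cdot,j-1)$ to the equation from Step 1, read as an equation on these end states. The prover splits the resulting equation into one on $X$ and one on $W$.
\item There are now three equations on $W$, counting the input. If $|Q|\le d$, check them directly. Otherwise, for each equation $\mathrm{tr}(Y^\top W)=v$, the prover sends $Y^\top W$ and the verifier checks its trace. Apply \Reduce{} to the system formed by these matrices and the checksum. Then apply $\Pi(\cdot,j)$ to the resulting claim, which involves at most $|Q|/\rho$ rows.
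\item Combine the equations obtained on $X$.
\end{enumerate}

Suppose the input equation is false on $W$. At most one table $W^*$ within $d$ rows of $W$ matches the first message. If $W^*$ satisfies the input equation, then $W^*\ne W$. So some short computation, started from $(X,W^*)$, does not end where $W^*$ says. The equation from Step 1 is then false on $W^*$ or on the true end states, except with probability $1/|\FF|$. In the latter case, by induction, Step 2 yields an equation that is false on $X$ or on $W^*$. Hence an equation on $X$ is false, or Step 3 rejects, or its system is far from $W$. In the last case Lemma~\ref{lem:reduce} and induction give a false equation on $X$.

Start with $\Pi(\{0\},L)$ and a random linear test that the last state is $0^s$, and check the output on $X=0^s$. A node with $|Q|\le\rho^i$ has children with parameters $(i+1,j-1)$ and $(i-1,j)$. Since $i+2j$ decreases, there are at most $4^L$ leaves and $2\cdot4^L$ nodes. Each node costs $\poly(\rho,s,\log T)$ bits and adds error at most $4\cdot2^{-\lambda}$.
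\end{proof}

\section{Instance Reduction for Linear Systems}\label{sec:reduce}

We now prove Lemma~\ref{lem:reduce}.

\subsection{Folding Preserves Distance}
The next lemma is a version for checksums of the proximity lemmas in \cite{RVW,AHIV,BKS}.

\begin{lemma}\label{lem:fold}
Let $X$ be a table with $c$ columns, at distance $\Delta$ from the system $(A,\Sigma)$. For uniform $\gamma\in\FF^c$, the vector $X\gamma$ is at distance at least $\Delta$ from $(A,\Sigma\gamma)$, except with probability $3d/|\FF|$.
\end{lemma}
\begin{proof}
Let $Z$ be the checksum part of $\Sigma-AX$. Call $\gamma$ \emph{close} if $He=Z\gamma$ for some $e$ of weight at most $d$. If $\gamma$ is not close, the folded system is far.

First suppose $HE=Z$ for some $E$ of weight at most $2d$. Then the only possible $e$ is $E\gamma$. It has weight $\wt(E)$, except with probability $2d/|\FF|$. If $X+E$ violates the system, then $X\gamma+E\gamma$ violates the folded system, except with probability $1/|\FF|$. Otherwise $\wt(E)\ge\Delta$. This proves the lemma in the first case.

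Now suppose there is no such $E$. We show that few $\gamma$ are close. If $\gamma$ and $\gamma'$ are close, then $Z(\gamma-\gamma')$ is the checksum of a vector of weight at most $2d$. So if some column of $Z$ is not the checksum of such a vector, each line in that coordinate direction has at most one close point, and we are done.

Otherwise $Z=HE$, where each column of $E$ has weight at most $2d$ but $\wt(E)>2d$. Adding columns one at a time, we find a set $J$ of columns with $2d<\wt(E_J)\le4d$. Consider a coset of $\FF^J$ that contains a close point $\gamma'$. For a close $\gamma$ in this coset, $E(\gamma-\gamma')$ has weight at most $4d$, and shares its checksum with a vector of weight at most $2d$. So it equals that vector, and must vanish on one of any $2d+1$ fixed nonzero rows of $E_J$. This holds for at most a $(2d+1)/|\FF|$ fraction of the coset.
\end{proof}

\subsection{The Protocol}
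Put $\kappa=\lceil3\log K\rceil$. The parties maintain a system on an implicit vector $w$ of length $n$.

\begin{protocol}[\Reduce]\leavevmode
\begin{enumerate}
\item The verifier sends a random $\gamma_0\in\FF^c$. Set $w=W\gamma_0$ and $n=K$, with the system $(A,\Sigma\gamma_0)$.
\item While $n>60\kappa d$, \emph{fold} as follows.
\begin{enumerate}
\item Let $B$ be the largest power of two that is at most $n/\kappa$. The verifier sends a random polynomial of degree less than $d$. Its values, truncated to $\log B$ bits, hash $[n]$ into $B$ buckets $d$-wise independently.

Pair up the coordinates within each bucket in order, adding a zero coordinate to each bucket of odd size. This arranges $w$ as a table $X$ with two columns and at most $(n+B)/2$ rows. Let $\cE$ be the current equations, together with equations saying that the added coordinates are zero.
\item The prover sends $\Sigma'=HX$.
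\item The verifier sends a random $\mu$, which combines $\cE$ into one equation $\mathrm{tr}(Y^\top X)=v$.
\item The prover sends $G=Y^\top X$. The verifier checks that $\mathrm{tr}\,G=v$.
\item The verifier sends a random $\gamma\in\FF^2$. The new vector is $w=X\gamma$, with the system $Hw=\Sigma'\gamma$, $Y^\top w=G\gamma$.
\end{enumerate}
\item The prover sends $w$, and the verifier checks that it satisfies the system. The verifier samples $\lceil2\lambda n/d\rceil$ coordinates independently, and combines the equations saying that these have the values sent. Let $Q$ be the set of rows of $W$ that were folded into the sampled coordinates. The combined equation has the form $\alpha^\top W[Q]\gamma_0=v$, and is the output claim.
\end{enumerate}
\end{protocol}

\subsection{Analysis}
Prescribed completeness is immediate.

\paragraph{Size of $Q$ and complexities.}
A fold multiplies $n$ by at most $(1+1/\kappa)/2\le2/3$. So the number $t$ of folds is at most $\kappa$, and the final length satisfies $d\le n\le\mathrm eK/2^t$. Each final coordinate involves at most $2^t$ rows. Hence
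\[
|Q|\le\Big(\frac{2\lambda n}{d}+1\Big)\frac{\mathrm eK}{n}\le\frac{9\lambda K}{d}.
\]
Each fold sends $O(d)$ field elements, and Step 3 sends $O(\kappa d)$. The running times follow by direct evaluation of the linear maps and hash functions.

\paragraph{One fold.}
Let $\Delta$ be the distance before a fold. At most one $e$ of weight at most $2d$ makes $w+e$ satisfy the current system. If it exists, fix $\Delta$ coordinates of its support before the hash function is drawn. Let the \emph{loss} $\xi$ be $\Delta$ minus the number of buckets that these coordinates hit. If $e$ does not exist, let $\xi=0$.

After Step (b), at most one $E$ of weight at most $d$ satisfies $H(X+E)=\Sigma'$. Consider the distance of $X$ from the system $HX=\Sigma'$, $Y^\top X=G$.
\begin{itemize}
\item If $E$ does not exist, the distance is $d$.
\item If $X+E$ violates $\cE$, then $\mathrm{tr}(Y^\top(X+E))\ne v$, except with probability $O(p+K)/|\FF|$. So the verifier rejects or $G\ne Y^\top(X+E)$, and in the latter case the distance is $d$.
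\item If $X+E$ satisfies $\cE$, then $E$ is $e$ arranged in pairs. Coordinates in different buckets lie in different rows, so the distance is at least $\Delta-\xi$.
\end{itemize}
By Lemma~\ref{lem:fold}, the distance after Step (e) is at least $\Delta-\xi$, except with probability $O(p+K)/|\FF|$.

\paragraph{Soundness.}
Suppose the system is far. By Lemma~\ref{lem:fold} it is still far after Step 1, except with probability $3d/|\FF|$. In a fold, reveal the hash values of the chosen coordinates one at a time. Each collides with an earlier one with probability at most $d/B$. So, given the past, $\EE[2^\xi]\le(1+d/B)^d\le\exp(d^2/B)$.

We have $B>n/(2\kappa)$, and the lengths at which folds occur decrease geometrically while exceeding $60\kappa d$. Hence $\sum d^2/B\le d/10$ in every execution. By Markov's inequality,
\[
\Pr\Big[\sum\xi\ge d/2\Big]\le\mathrm e^{d/10}\,2^{-d/2}\le2^{-d/3}\le2^{-\lambda}.
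\]
Outside this event and the errors above, a vector that passes the check in Step 3 differs from $w$ in more than $d/2$ coordinates. The sample misses all of them with probability at most $\mathrm e^{-0.9\lambda}\le2^{-\lambda}$. If it hits one, the output claim is false, except with probability $O(K)/|\FF|$.

\paragraph{Unambiguity.}
Suppose the system is true and the prover makes a first deviation. There are three cases.
\begin{itemize}
\item If $\Sigma'$ is wrong, then $E$ does not exist or is nonzero. A nonzero $E$ of weight at most $d$ violates $\cE$, which contains the true checksum of $w$. So one of the first two cases of a fold applies.
\item If $\Sigma'$ is right and $G$ is wrong, then $E=0$ and $G\ne Y^\top X$. So $X$ is at distance $d$.
\item If the vector in Step 3 is wrong and satisfies the system, then it differs from $w$ in more than $6d$ coordinates.
\end{itemize}
In each case the soundness analysis applies from that point on, with the same bound. This proves Lemma~\ref{lem:reduce}. \qed

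\end{document}
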